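\documentclass{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\loss}{\widehat{\mathcal L}}
\newcommand{\hf}{\widehat{\mathrm{HF}}}
\newcommand{\hft}{\underline{\widehat{\mathrm{HF}}}}
\newcommand{\hfl}{\widehat{\mathrm{HFL}}}
\newcommand{\sfh}{\mathrm{SFH}}
\newcommand{\cf}{\mathrm{CF}}
\newcommand{\uc}{\underline{c}}
\newcommand{\HH}{\mathcal H}
\newcommand{\ztwo}{\mathbb Z_2}
\newcommand{\xist}{\xi_{std}}

\title{Legendrian Cables and the Contact Element}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sahamie showed that the invariant $\loss$ of a Legendrian knot is mapped to the contact element of the $(+1)$-contact surgery along it. We extend this to cables of Legendrian links in arbitrary closed contact $3$-manifolds and prove a converse: the contact element of the surgery, twisted by the dual link, vanishes if and only if $\loss$ vanishes on a large cable. For links in the standard sphere this gives a necessary and sufficient condition in terms of $\tau$. We also answer a question of Conway by constructing universally tight positive surgeries on knots in the standard sphere with vanishing contact element.
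\end{abstract}
\maketitle

\section{Introduction}

Heegaard Floer homology assigns to a closed contact $3$-manifold $(Y,\xi)$ its contact element $c(\xi)$ \cite{OS1}, and to an oriented Legendrian knot $L$ the invariant $\loss(L)$ of Lisca, Ozsv\'ath, Stipsicz and Szab\'o \cite{LOSS}. Sahamie \cite[Theorem 6.1]{Sa} connected the two. If $(Y_L^+,\xi_L^+)$ is the result of $(+1)$-contact surgery along $L$, there is a map
\[
\widehat{\mathrm{HFK}}(-Y,L)\longrightarrow\hf(-Y_L^+),\qquad \loss(L)\longmapsto c(\xi_L^+).
\]
So $\loss(L)=0$ implies $c(\xi_L^+)=0$. The converse is false: the negative stabilization of the trefoil with $tb=1$ has $\loss\neq0$, and the surgery along it is overtwisted.

For knots in the standard sphere, Golla \cite{Go1} and Mark and Tosun \cite{MT}, following Lisca and Stipsicz \cite{LS}, decided when $c(\xi_L^+)$ vanishes. Min and Varvarezos \cite{MV} extended Golla's result to null-homologous knots in L-spaces. For a null-homologous knot in a general manifold, \cite{MT} expresses $c(\xi_L^+)$ through a cobordism map. For links, and for knots in rational homology spheres, Ding, Li and Wu \cite{DLW1,DLW2} found sufficient conditions for vanishing. In \cite{DLW1} they set the goal of a necessary and sufficient condition for links.

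In this paper we turn Sahamie's implication into an equivalence, for every Legendrian link $L$ in every closed contact $3$-manifold. Let $L^{p,q}$ be the Legendrian cable of $L$ with $p$ parallel and $q$ antiparallel strands per component, taken in the surgery framing. Let $\uc(\xi_L^+)$ be the contact element with coefficients twisted by the link dual to $L$; if $Y_L^+$ is a rational homology sphere, this is the ordinary contact element. Our main result, Theorem~\ref{main}, provides maps sending $\loss(L^{p,q})$ to $\uc(\xi_L^+)$ and shows that
\[
\uc(\xi_L^+)=0\quad\Longleftrightarrow\quad \loss(L^{N,N})=0\ \text{ for some }N .
\]
If $L$ is a knot, the single value $N=\dim\hf(Y)+1$ decides. The equivalence fails in general without the twisting.

After the preliminaries in \S\ref{prelim} and \S\ref{algebra}, we describe in \S\ref{cones} two Heegaard diagrams whose complexes are mapping cones of the same pair of maps. In \S\ref{cables} we identify cabling $L$ with stabilizing the dual link, and in \S\ref{implications} we prove the main theorem. In \S\ref{applics} we convert it into a smooth criterion (Theorem~\ref{tau}). For a link in the standard sphere it says that $\uc(\xi_L^+)\neq0$ if and only if $\tau(L^{N,N})=0$ for all $N$. Finally, Conway \cite{Con2} asked whether a positive contact surgery on a knot in the standard sphere is tight only if its contact element is non-zero. Theorem~\ref{tight} gives a counterexample for every coefficient that is not of the form $1/n$.

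Several ideas are borrowed. The mapping cones are found as in \cite{Sa}, by inspecting the four quadrants at one crossing. We use the sutured description of $\loss$ due to Stipsicz and V\'ertesi \cite{SV}. Limits over stabilizations are due to Golla \cite{Go2} and Etnyre, Vela-Vick and Zarev \cite{EVZ}; for a null-homologous knot, Proposition~\ref{stab}(b) follows from \cite{EVZ} and \cite{LOSS}. Its analogue for overtwisted discs is in \cite{BO}. The same cables occur in the $2$-handlebody formulas for skein and Floer lasagna modules \cite{MN,Ch} (see also \cite{RW,AGL,Mc,Zh}), which suggested using them here.

Three points remain open. For links we have no bound on $N$ that depends on $Y$ alone. If the dual link is not rationally null-homologous, our criterion concerns only the twisted element. And we do not settle Conway's question for the coefficients $1/n$, which include $+1$.

All Floer groups are taken over $\ztwo$, and all manifolds are connected unless stated otherwise.

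\section{Background from Sutured Floer Theory}\label{prelim}

\subsection{Contact handles and Heegaard diagrams}\label{handles}
Let $M$ be a compact contact manifold with convex boundary. We write $\sfh(-M)$ for its sutured Floer homology, with the dividing set as sutures and both orientations reversed. The contact class $EH(M)\in\sfh(-M)$ is represented by a distinguished generator in the diagram of a partial open book, and it vanishes if $M$ is overtwisted \cite{HKM1}. We use three facts.

\smallskip\noindent
(F1) A contact embedding $M_1\subset\operatorname{int}M_2$ induces a {\bf gluing map} from $\sfh(-M_1)$ to $\sfh(-M_2)$ that sends $EH(M_1)$ to $EH(M_2)$ \cite{HKM2}. If $M_2\setminus M_1$ has components that miss $\partial M_2$, the map of \cite{HKM2} has an extra tensor factor in its target and sends $EH(M_1)$ to $EH(M_2)\otimes v$ with $v\neq0$. We remove this factor by a linear form.

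\smallskip\noindent
(F2) For contact handles the gluing map is explicit in any admissible diagram $\HH=(\Sigma,\alpha,\beta)$ of $-M$ \cite[\S1.1]{JZ}. A contact $1$-handle adds a band to $\Sigma$, and its map is the identity on generators. A contact $2$-handle is attached along a curve $m$ that meets the dividing set twice. The two halves of $m$ give arcs $a\subset\Sigma\setminus\alpha$ and $b\subset\Sigma\setminus\beta$. One attaches a band $B$ at their ends and closes them up to curves $\alpha_0,\beta_0$ that cross in $B$ at a single point $c$. Call the new diagram $\HH^\bullet$. The gluing map is induced by $y\mapsto y\times c$.

Two of the quadrants at $c$ touch the sides of $B$. Place points $w_1,w_2$ in the other two. The sign of the crossing is such that every domain $\phi$ from $y$ to $y'$ which avoids the boundary satisfies
\begin{equation}\label{corner}
n_{w_1}(\phi)+n_{w_2}(\phi)=[c\in y']-[c\in y].
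\end{equation}
If $\HH$ comes from a partial open book and $a,b$ are chosen in its page, then $\HH^\bullet$ comes from a partial open book too.

\smallskip\noindent
(F3) Let $Y(k)$ be the complement of $k$ Darboux balls in a closed contact manifold $(Y,\xi)$. It is obtained by joining $Y(1)$ and $S^3(k)$ with a contact $1$-handle. Hence
\[
\sfh(-Y(k))\cong\hf(-Y)\otimes\sfh(-S^3(k)),\qquad EH(Y(k))=c(\xi)\otimes EH(S^3(k)),
\]
and $EH(S^3(k))$ is the generator of lowest degree. The same holds with twisted coefficients, for which we refer to \cite{OS3,GH}.

\subsection{Cables and marked tori}\label{marked}
Let $\nu=S^1\times D^2$ carry the contact structure $\ker(\cos\theta\,dx-\sin\theta\,dy)$. This is the space of cooriented contact elements of the disc, so diffeomorphisms of $D^2$ lift to contactomorphisms of $\nu$. The {\bf fibres} $S^1\times\{pt\}$ are Legendrian, and their product framing exceeds the contact framing by one. For a round disc $D'\subset D^2$, the solid torus $S^1\times D'$ is a standard neighborhood of its central fibre.

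\begin{definition}
Let $L=L_1\cup\dots\cup L_n$ be an oriented Legendrian link. Identify a standard neighborhood of each $L_i$ with $\nu$, so that $L_i$ is the central fibre. For $p+q\geq1$, the {\bf cable} $L^{p,q}$ is obtained by replacing each $L_i$ with $p+q$ fibres and reversing the orientation of $q$ of them.
\end{definition}

In a front diagram one takes $p+q$ push-offs of each component and inserts a positive full twist. Note that $L^{1,0}=L$, and that $L^{N,N}$ is Legendrian isotopic to its reverse.

A {\bf marked torus} of $M$ is a torus $T\subset\partial M$ with two essential dividing curves, together with an oriented curve $m\subset T$ that meets each of them once. A collar of $T$ can be identified with $S^1\times(D^2\setminus\operatorname{int}D')$ so that $m$ is a fibre.

Glue to $T$ the tight solid torus with meridian $m$, and orient its Legendrian core so that $m$ is the positive meridian. Remove a standard neighborhood of the $\pm$-stabilization of the core, and call the result $S_\pm M$. Its new boundary torus is again marked by $m$. The manifolds $S_+M$ and $S_-M$ arise from $M$ by attaching the two basic slices whose dividing curves change from the class $\lambda$ of the contact longitude to $\lambda-m$ (see \cite{Ho}).

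\subsection{The invariant LOSS and the twisted contact element}\label{invariants}
Write $E(L)$ for the complement of a standard neighborhood of $L$, and put $EH(L)=EH(E(L))$. To each boundary torus attach the basic slice that makes the dividing curves meridional and is negative for the orientation of that component. We define
\[
\loss(L)\in\hfl(-Y,L)
\]
to be the contact class of the resulting manifold. For knots this is the invariant of \cite{LOSS}, by \cite{SV}.

Mark the boundary tori of $E(L)$ by the fibres $m=\mu+\lambda$, where $\mu$ is the meridian. Filling along $m$ gives $Y_L^+$. The cores of the new solid tori form the {\bf dual link} $\Lambda\subset Y_L^+$, and $E(\Lambda)=E(L)$. Since $\lambda-m=-\mu$, the slices in the definition of $\loss$ are the slices $S_\pm$. Reversing a component of $L$ changes the sign of its slice.

For an oriented $n$-component link $\Lambda$ in a closed contact manifold $(Z,\zeta)$, let $h\in H_2(Z)$ act on $\ztwo[t_1^{\pm1},\dots,t_n^{\pm1}]$ by $\prod t_i^{h\cdot\Lambda_i}$. We write $\uc(\zeta)\in\hft(-Z)$ for the contact element with these coefficients, which is defined up to a unit. For $Z=Y_L^+$ we always twist by the dual link. Setting all $t_i=1$ sends $\uc$ to $c$. If every $\Lambda_i$ is rationally null-homologous, then $\uc=c\otimes1$. If $Y$ is a rational homology sphere, the $\Lambda_i$ span $H_1(Y_L^+;\mathbb Q)$, so $\uc(\xi_L^+)$ vanishes exactly when the fully twisted contact element does.

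\section{Algebraic Preliminaries}\label{algebra}

Let $H_{-1},H_0,H_1,\dots$ be modules over a commutative $\ztwo$-algebra $R$. Suppose we are given linear maps $\sigma_1,\sigma_2\colon H_j\to H_{j+1}$ for all $j\geq-1$, with $\sigma_1\sigma_2=\sigma_2\sigma_1$.

\begin{lem}\label{alg1}
If $y\in H_0$ and $U^NV^Ny$ lies in the image of
\[
U\sigma_2+V\sigma_1\colon H_{-1}[U,V]\to H_0[U,V],
\]
then $\sigma_1^N\sigma_2^Ny=0$.
\end{lem}
\begin{proof}
Define a linear map from the degree $2N$ part of $H_0[U,V]$ to $H_{2N}$ by $U^iV^jz\mapsto\sigma_1^i\sigma_2^jz$. It sends $U^iV^j(U\sigma_2+V\sigma_1)g$ to $\sigma_1^i\sigma_2^j(\sigma_1\sigma_2+\sigma_2\sigma_1)g=0$.
\end{proof}

\begin{lem}\label{alg2}
Let $R=\ztwo$, and put $K_1=\sigma_2(\ker\sigma_1|_{H_{-1}})$ and $K_2=\sigma_1(\ker\sigma_2|_{H_{-1}})$. Suppose that $K_1+K_2$ has codimension at most $d$ in $H_0$. If $y\in H_0$ lies in the image of
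\[
t\sigma_2+\sigma_1\colon H_{-1}[t^{\pm1}]\to H_0[t^{\pm1}],
\]
then $\sigma_1^{d+1}\sigma_2^{d+1}y=0$.
\end{lem}
\begin{proof}
Define subspaces of $H_0$ by $W_0=0$ and $W_{j+1}=\sigma_2(\sigma_1^{-1}W_j)$. They increase, $W_1=K_1$, and by induction $\sigma_1^jW_j=0$. Also $\sigma_2K_2=0$.

For $j\geq1$ the spaces $W_j+K_2$ contain $K_1+K_2$. So $W_{j+1}\subset W_j+K_2$ for some $j$ with $1\leq j\leq d+1$. If $\sigma_1g\in W_{j+1}$, we can then write $\sigma_1g=u+\sigma_1g'$ with $u\in W_j$ and $\sigma_2g'=0$. This gives $\sigma_2g=\sigma_2(g-g')\in W_{j+1}$, and so $W_{j+2}=W_{j+1}$. Hence $W=\bigcup_i W_i$ lies in $W_{d+1}+K_2$ and is annihilated by $\sigma_1^{d+1}\sigma_2$. Exchanging the two indices gives a subspace $W'$ that is annihilated by $\sigma_1\sigma_2^{d+1}$.

Now write $y=(t\sigma_2+\sigma_1)\sum t^jg_j$. Then $\sigma_1g_j=\sigma_2g_{j-1}$ for $j\neq0$, and $y=\sigma_2g_{-1}+\sigma_1g_0$. Since $g_j=0$ for large $|j|$, induction from either end gives $\sigma_2g_{-1}\in W$ and $\sigma_1g_0\in W'$.
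\end{proof}

\section{Two Mapping Cones in Sutured Floer Homology}\label{cones}

\subsection{The diagrams}
Let $(T,m)$ be a marked torus of $M$, let $\HH$ be an admissible diagram of $-M$, and form $\HH^\bullet$ as in (F2). The dividing curves of $T$ correspond to circles $\gamma_1,\gamma_2\subset\partial\Sigma$, and $B$ is attached along intervals $I_i\subset\gamma_i$. We choose the labels so that $m$ runs along $a$ from $\gamma_1$ to $\gamma_2$, and so that $w_i$ lies in the quadrant facing $I_i$. Because the arcs cross once in $B$, their endpoints occur in the same order in $I_1$ and in $I_2$, with respect to the orientation of $\partial\Sigma$. To fix ideas, say that $a$ precedes $b$.

We build a second diagram $\HH'$. Instead of $B$, attach to each $I_i$ a tab $X_i$, which is a copy of the part of $B$ from $I_i$ to just beyond $c$. The arcs $a$ and $b$ continue into $X_i$, cross at a point $c_i$, and reach the free end of $X_i$ in the opposite order. Join the two ends of $a$ by a band $B_a$ and the two ends of $b$ by a band $B_b$, keeping the surface oriented. This closes $a$ and $b$ up to curves $\alpha_0$ and $\beta_0$. We call the quadrant at $c_i$ that faces $I_i$ {\bf inner} and the opposite one {\bf outer}. All quadrants at $c_i$ except the inner one touch the boundary.

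Let $a'$ be the co-core of $B_b$ and $b'$ the co-core of $B_a$. Then $a'$ meets the attaching curves only in a point $u\in\beta_0$, and $b'$ only in a point $v\in\alpha_0$. The boundary of the new surface runs from an end of $a'$ along $B_b$, across the free end of $X_i$, and along $B_a$ to an end of $b'$. Call a small neighborhood of this boundary arc $J_i$. The interval $J_2$ lies on the boundary circle $\gamma_1'$ that contains $\gamma_1\setminus I_1$, and $J_1$ lies on the circle $\gamma_2'$ that contains $\gamma_2\setminus I_2$. In both intervals $a'$ precedes $b'$. Thus $(\HH',a',b',J_2,J_1)$ is a configuration of the same kind as $(\HH,a,b,I_1,I_2)$, and the construction can be repeated.

By \eqref{corner} and its analogue at $c_1$ and $c_2$, a non-negative periodic domain of $\HH^\bullet$ or $\HH'$ is a periodic domain of $\HH$. So these diagrams are admissible.

\begin{lem}\label{geom}
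\begin{enumerate}
\item[(a)] The diagram $\HH^\bullet$, punctured at $w_1$ or at $w_2$, represents $M$ with a basic slice attached whose new dividing curves are parallel to $m$. The map $y\mapsto y\times c$ induces the gluing map. The two punctures give the two signs.
\item[(b)] There is a universal sign $\epsilon$ such that the maps $\sigma_1(y)=y\times c_1$ and $\sigma_2(y)=y\times c_2$ into the complex of $\HH'$ induce the gluing maps for $M\subset S_\epsilon M$ and $M\subset S_{-\epsilon}M$.
\item[(c)] The arcs $a',b'$ represent the marking $m$ of the new boundary torus.
\end{enumerate}
\end{lem}
\begin{proof}
Puncture $\HH^\bullet$ at $w_2$, and enlarge the hole until the part of $B$ between $c$ and $I_2$ splits into two strips. Delete $\alpha_0$, $\beta_0$ and the part of $B$ from $I_1$ to just beyond $c$. What remains is $\Sigma$ with one band attached to $\gamma_2$. By (F2), the map $y\mapsto y\times c$ is therefore the gluing map of a contact $1$-handle followed by a contact $2$-handle that runs over it once. These handles cancel smoothly. They form a layer $T^2\times[0,1]$ whose contact structure depends only on the marked torus. Filling in the puncture attaches a $2$-handle along a new dividing curve and makes $m$ bound a disc. So the new dividing curves are parallel to $m$.

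In $\HH'$, regard the tab $X_2$ as part of $\Sigma$. The ends of $a$ and $b$ on $\gamma_2$ have changed order, so $a$ precedes $b$ in the interval that goes the long way around $\gamma_2$. Joining the arcs through this interval gives a curve in one of the classes $m\pm\lambda$. Now $\HH'$ is the punctured diagram of the previous paragraph for this curve, with $c_1$ in the role of $c$. Hence $\sigma_1$ is the gluing map of a second universal layer, whose new dividing curves are parallel to $m+\lambda$ or to $m-\lambda$.

To identify the two layers it suffices to look at one example. Let $\Sigma$ be an annulus without curves, and let $a$ and $b$ be disjoint. Then $\HH^\bullet$ is a genus one diagram with a single generator and describes the tight $S^3(1)$. So $M$ is the exterior of the Legendrian unknot with $tb=-1$, and $m$ is its meridian. The punctured diagram has one generator, and $\HH'$ has two generators and no differential. In both cases the image of $EH(M)$ is non-zero. Each layer thus lies in a tight solid torus, so it is minimally twisting and hence a basic slice \cite{Ho}. In Seifert coordinates the new slope of the second layer is $0$ or $-2$. Slope $0$ would make the solid torus overtwisted. So the slope is $-2$, and the layer is one of the slices $S_\pm$.

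The half-turn of $T$ that exchanges the dividing curves preserves the positive region and exchanges the indices $1$ and $2$ in both constructions. It acts by $-1$ on $H_1(T)$, so it negates the relative Euler class of a slice. This gives the assertions on signs.

For (c), the loop formed by $a'$, $J_1$, $b'$ and $J_2$ is homotopic to the loop that follows the core of $B_a$ from $X_1$ to $X_2$ and returns along the core of $B_b$. The discs bounded by $\alpha_0$ and $\beta_0$ give a homotopy, within the layer, from this loop to $a\cup b=m$.
\end{proof}

\subsection{The complexes}
Let $R$ be a polynomial ring over $\ztwo$, possibly without variables. Attach its variables to points of $\Sigma$ away from all curves and arcs, and weight each holomorphic disc by the monomial that records its multiplicities at these points. Put $C=\cf(\HH;R)$. Let $C^-$ be the free $R$-module on those generators of $\HH^\bullet$ that do not contain $c$. These are also the generators of $\HH'$ that contain neither $c_1$ nor $c_2$.

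\begin{lem}\label{cone}
There are a differential on $C^-$ and chain maps $f_1,f_2\colon C^-\to C$ with the following properties.
\begin{enumerate}
\item[(a)] With $U$ and $V$ attached to $w_1$ and $w_2$, the complex $\cf(\HH^\bullet;R[U,V])$ is the mapping cone of $Uf_1+Vf_2$.
\item[(b)] The complex $\cf(\HH';R)$ is the mapping cone of $(f_1,f_2)\colon C^-\to C\oplus C$. The inclusions of the two summands are $\sigma_1$ and $\sigma_2$.
\item[(c)] For the configuration $(\HH',a',b')$, the complex playing the role of $C^-$ is $C$, and the maps playing the roles of $f_1$ and $f_2$ are $\sigma_2$ and $\sigma_1$.
\end{enumerate}
\end{lem}
\begin{proof}
Domains of holomorphic discs are non-negative. By \eqref{corner}, a disc in $\HH^\bullet$ that starts at a generator containing $c$ also ends at one, and it has multiplicity zero around $c$. It then has no boundary along $\alpha_0$ or $\beta_0$, so it is a disc of $\HH$. A disc between generators of $C^-$ has $n_{w_1}=n_{w_2}=0$. These discs define the differential of $C^-$. A disc from $C^-$ to a generator containing $c$ has $(n_{w_1},n_{w_2})=(1,0)$ or $(0,1)$. These two types define $f_1$ and $f_2$. This proves (a), and $\partial^2=0$ shows that $f_1$ and $f_2$ are chain maps.

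In $\HH'$ the multiplicity of the inner quadrant at $c_i$ is $[c_i\in y']-[c_i\in y]$. So a disc that starts at a generator containing $c_i$ is again a disc of $\HH$. Every domain is supported in the union of $\Sigma$ and the two inner quadrants. Identify the inner quadrant at $c_i$ with the quadrant of $w_i$, and use almost complex structures that agree under this identification. The discs starting in $C^-$ then have the same domains and boundary conditions in both diagrams. Those counted by $f_i$ end at generators containing $c_i$. This proves (b).

For (c), form $(\HH')^\bullet$, with new crossing $c'$. The generators not containing $c'$ are the $y\times\{u,v\}$, where $y$ is a generator of $\HH$. The outer quadrant at $c_i$ now belongs to an embedded rectangle $Q_i$ with corners $u,c_i,v,c'$. The new point $w_1$ lies in $Q_2$, and the new point $w_2$ lies in $Q_1$.

Consider a disc from $y\times\{u,v\}$ to $y'$. At $c_i$, its inner and outer multiplicities add up to $[c_i\in y']$, and $y'$ contains at most one of $c_1,c_2$. If $c'\notin y'$, all four multiplicities vanish and we have a disc of $\HH$. If $c'\in y'$, exactly one $Q_i$ has multiplicity one. Then $c_i\in y'$, and both inner multiplicities vanish. So the domain is the disjoint union of $Q_i$ and a domain of $\HH$, and in index one the latter is zero. An embedded rectangle contributes once. Hence the discs through $w_1$ give $y\mapsto y\times c_2$, and those through $w_2$ give $y\mapsto y\times c_1$.
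\end{proof}

Let $H_j$ be the homology, over $R$, of the diagram obtained from $\HH$ by applying the construction $j\geq0$ times. Put $H_{-1}=H_*(C^-)$, and on $H_{-1}$ set $\sigma_1=(f_2)_*$ and $\sigma_2=(f_1)_*$.

\begin{cor}\label{commute}
On every $H_j$ we have $\sigma_1\sigma_2=\sigma_2\sigma_1$. Moreover,
\[
\ker\sigma_1|_{H_0}=\sigma_2(\ker\sigma_1|_{H_{-1}}),\qquad\ker\sigma_2|_{H_0}=\sigma_1(\ker\sigma_2|_{H_{-1}}).
\]
\end{cor}
\begin{proof}
The formulas for the kernels, and the relation on $H_{-1}$, express the exactness of the sequence $H_{-1}\to H_0\oplus H_0\to H_1$ of the cone in (b). By (c), the relation on $H_j$ is the same statement for the diagram obtained after $j+1$ steps.
\end{proof}

\section{Cables and Stabilizations}\label{cables}

Let $(T,m)$ be a marked torus of $M$. Write $M_k$ for the manifold obtained by removing standard neighborhoods of $k-1$ fibres from a collar of $T$. It has $k$ marked tori in place of $T$.

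\begin{lem}\label{shuffle}
Applying $S_\pm$ at any one of these $k$ tori gives a manifold contactomorphic to $(S_\pm M)_k$. The contactomorphism matches the $k$ tori and their markings, and it is the identity away from the collar and the attached slice.
\end{lem}
\begin{proof}
The $k$ tori are the boundaries of solid tori $S^1\times D'_j\subset\nu$. Diffeomorphisms of $D^2$ lift to $\nu$, so the tori can be permuted. We may therefore assume that $S_\pm$ is applied at $T$. Let $T'$ be the new boundary torus of $S_\pm M$. Both manifolds in question are obtained from $S_\pm M$ by removing $k-1$ fibres, in one case from a collar of $T$ and in the other from a collar of $T'$. It suffices to show that these two links are Legendrian isotopic.

Place the fibres on distinct concentric convex tori, and move them one at a time, starting with the innermost. The old and the new position of a fibre cobound an annulus $A$ that misses the other fibres. This annulus lies in a tight solid torus with meridian $m$. Make $A$ convex. Its dividing set has two endpoints on each boundary circle. If the two dividing arcs did not cross $A$, we could Legendrian realize a core of $A$ disjoint from the dividing set. This would be an unknot with $tb=0$ in a tight manifold. So both arcs cross $A$. By Giroux flexibility we may assume that $A$ is foliated by Legendrian circles, and these give the isotopy.
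\end{proof}

\begin{prop}\label{dictionary}
Let $\Lambda$ be the dual link of $L$. Let $\Lambda^{p,q}$ be obtained from it by stabilizing each component $p$ times with one sign and $q$ times with the other, where the first sign is that of the slice defining $\loss(L)$. There are linear maps in both directions between $\hfl(-Y,L^{p,q})$ and $\sfh(-E(\Lambda^{p,q}))$ that send $\loss(L^{p,q})$ and $EH(\Lambda^{p,q})$ to each other.
\end{prop}
\begin{proof}
Put $k=p+q$. The exterior of $L^{p,q}$ is $E(L)_k=E(\Lambda)_k$, where the operation is performed at every boundary torus. By \S\ref{invariants}, the class $\loss(L^{p,q})$ is the contact class of the manifold obtained by applying $S_\pm$ at each of its boundary tori. In each group of $k$ tori, one sign occurs $p$ times and the other $q$ times. Repeated use of Lemma~\ref{shuffle} identifies this manifold with $E(\Lambda^{p,q})_k$.

For any $M$ there are contact embeddings $M_k\subset M$ and $M\subset M_k$. The second is obtained by discarding the collar that contains the fibres. Now apply (F1).
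\end{proof}

\section{Implications for the Contact Element}\label{implications}

\begin{prop}\label{stab}
Let $\Lambda$ be an oriented $n$-component Legendrian link in a closed contact manifold $(Z,\zeta)$, and twist the coefficients by $\Lambda$.
\begin{enumerate}
\item[(a)] There is a linear map $\sfh(-E(\Lambda))\to\hft(-Z)$ that sends $EH(\Lambda)$ to $\uc(\zeta)$.
\item[(b)] If $\uc(\zeta)=0$, then $EH(S_+^NS_-^N\Lambda)=0$ for all large $N$. Here every component is stabilized.
\item[(c)] If $\Lambda$ is a knot and $Y$ is the result of Legendrian surgery along it, then (b) holds for all $N\geq\dim\hf(Y)+1$.
\end{enumerate}
\end{prop}
\begin{proof}
Take the diagram $\HH$ of a partial open book for $E(\Lambda)$, with distinguished generator $x$. Mark the boundary tori by the meridians of $\Lambda$, and apply (F2) to all of them. We obtain the diagram $\HH^\bullet$ of a partial open book for $Z(n)$. It has crossings $c^i$, points $w^i_1,w^i_2$, and distinguished generator $x^\bullet=x\times c^1\times\dots\times c^n$.

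By Lemma~\ref{geom}(a), the vertical arc through $w_1^i$ closes up to $\Lambda_i$. So, up to a sign which does not affect the argument, the multiplicity of a periodic domain at $w_1^i$ is its intersection number with $\Lambda_i$. Attaching $t_i$ to $w_1^i$ therefore gives the twisted complex of $-Z(n)$. By (F3), the class of $x^\bullet$ is $\uc(\zeta)\otimes EH(S^3(n))$.

(a) The map $y\mapsto y\times c^1\times\dots\times c^n$ is a chain map into the twisted complex, by Lemma~\ref{cone}(a). Compose it with a linear form on $\sfh(-S^3(n))$ that is non-zero on $EH(S^3(n))$.

(b) Write $x^\bullet$ as the boundary of a finite sum of terms $t_1^{k_1}\cdots t_n^{k_n}y$, and let $N$ exceed all the $|k_i|$ that occur. Put $e_i(y)=0$ if $c^i\in y$, and $e_i(y)=1$ otherwise. Attach variables $U_i,V_i$ to $w_1^i,w_2^i$, and replace each term by
\[
\prod_i U_i^{N+k_i}\,V_i^{N-k_i-e_i(y)}\cdot y .
\]
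By \eqref{corner}, the differential preserves $\deg_{U_i}+\deg_{V_i}+e_i$ for each $i$. On chains for which all these degrees equal $2N$, the substitution $U_i=t_i$, $V_i=1$ is injective. Hence $\prod_i(U_iV_i)^Nx^\bullet$ is a boundary over $\ztwo[U_1,V_1,\dots,U_n,V_n]$.

We now remove the variables one pair at a time. Let $\HH_j$ be obtained from $\HH$ by applying the construction of \S\ref{cones} $2N$ times at each of the first $j$ tori, and attaching the $2$-handle at each of the others. These operations take place near different boundary circles, so they commute. Let $x_j$ be the generator obtained from $x$ by applying $\sigma_1^N\sigma_2^N$ at the first $j$ tori and adding $c^i$ for $i>j$. We claim that
\[
\prod_{i>j}(U_iV_i)^N\,x_j\quad\text{is a boundary in }\cf(\HH_j;R_j),\qquad R_j=\ztwo[U_i,V_i:i>j].
\]
We have just shown this for $j=0$. Assume it for some $j<n$. Apply \S\ref{cones}, with $R=R_{j+1}$, to the diagram $\HH_j$ without its $(j+1)$-st $2$-handle. Let $y\in H_0$ be the class of $\prod_{i>j+1}(U_iV_i)^N$ times the generator $x_j$ with $c^{j+1}$ omitted. By the assumption and Lemma~\ref{cone}(a), the element $U^NV^Ny$ lies in the image of $U\sigma_2+V\sigma_1$. Corollary~\ref{commute} and Lemma~\ref{alg1} give $\sigma_1^N\sigma_2^Ny=0$. This is the claim for $j+1$.

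For $j=n$ the coefficients are untwisted. By Lemma~\ref{geom}(b),(c), the generator $x_n$ represents $EH(S_+^NS_-^N\Lambda)$, which therefore vanishes.

(c) Take $R=\ztwo$. By Lemma~\ref{cone}(a), the class $[x]\in H_0$ lies in the image of $t\sigma_2+\sigma_1$. By Corollary~\ref{commute}, the spaces $K_1,K_2$ of Lemma~\ref{alg2} are the kernels of the gluing maps of the two slices $S_\pm$. It suffices to show that $K_1+K_2$ has codimension at most $\dim\hf(Y)$ in $H_0$.

Apply \S\ref{cones} to the same diagram with the marking $\mu=m-\lambda$, and call the resulting maps $\tilde f_1,\tilde f_2$. Filling along $\mu$ gives $Y$. Setting $U=V=1$ in Lemma~\ref{cone}(a), we see that the cokernel of $(\tilde f_1+\tilde f_2)_*$ injects into $\hf(-Y)$. Setting one variable equal to $1$ and the other to $0$, we see that the image of $(\tilde f_i)_*$ is the kernel of the map in Lemma~\ref{geom}(a). That is the gluing map of a basic slice with new dividing curves parallel to $\mu$, so its kernel is $K_1$ or $K_2$. The image of $(\tilde f_1+\tilde f_2)_*$ thus lies in $K_1+K_2$, which gives the bound. Lemma~\ref{alg2} now applies, and further stabilizations preserve the vanishing by (F1).
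\end{proof}

\begin{theorem}\label{main}
Let $L$ be an oriented Legendrian link in a closed contact $3$-manifold $(Y,\xi)$.
\begin{enumerate}
\item[(i)] For all $p,q\geq0$ with $p+q\geq1$ there is a linear map
\[
\Gamma^{p,q}\colon\hfl(-Y,L^{p,q})\longrightarrow\hft(-Y_L^+)
\]
such that $\Gamma^{p,q}(\loss(L^{p,q}))=\uc(\xi_L^+)$.
\item[(ii)] Conversely, if $\uc(\xi_L^+)=0$, then $\loss(L^{N,N})=0$ for all large $N$.
\item[(iii)] If $L$ is a knot and $N\geq\dim\hf(Y)+1$, then $\uc(\xi_L^+)=0$ if and only if $\loss(L^{N,N})=0$.
\end{enumerate}
\end{theorem}
\begin{proof}
For (i), compose the map of Proposition~\ref{dictionary} with the map of Proposition~\ref{stab}(a) for the link $\Lambda^{p,q}$. This link is smoothly isotopic to $\Lambda$, so it defines the same coefficients. For (ii), Proposition~\ref{stab}(b) gives $EH(\Lambda^{N,N})=0$ for large $N$, and Proposition~\ref{dictionary} gives $\loss(L^{N,N})=0$. Legendrian surgery along $\Lambda$ returns $Y$, so (iii) follows in the same way from Proposition~\ref{stab}(c).
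\end{proof}

For a knot, part (i) with $(p,q)=(1,0)$ and $t=1$ is the relation found by Sahamie.

\begin{rem}
(1) The twisting cannot be dropped. A tight $T^3$ with Giroux torsion has vanishing ordinary contact element but non-zero twisted contact element \cite{OS3,GH}. Choose a Legendrian link $\Lambda$ in it that generates the first homology, and let $L$ be its dual after Legendrian surgery. Then $c(\xi_L^+)=0$, while (i) shows that every cable of $L$ has $\loss\neq0$.

(2) Every contact surgery with non-zero rational coefficients can be rewritten using coefficients $\pm1$ only \cite{DG}. If we perform the $(-1)$-surgeries first and take the result as $Y$, Theorem~\ref{main} applies to the remaining link.
\end{rem}

\section{Applications -- Vanishing of the Contact Element and Tightness}\label{applics}

\subsection{A smooth criterion}
Put $K=L^{N,N}$, a link with $\ell=2nN$ components. In each copy of $D^2$, join the points defining oppositely oriented strands in pairs by disjoint arcs. The product of these arcs with $S^1$ is a Seifert surface $F$ for $K$, whatever the homology class of $L$.

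A multi-pointed Heegaard diagram of $(-Y,K)$ gives a complex for $\sfh(-Y(\ell))$ with an Alexander filtration $A$, which we normalize using $F$. The homology of the associated graded complex is $\hfl(-Y,K)$. Define
\[
\tau_\xi(K)=-\min\{s: EH(Y(\ell))\text{ is represented by a cycle with }A\leq s\},
\]
with value $+\infty$ if $c(\xi)=0$. This is the version for links of Hedden's invariant \cite{He} (cf.\ \cite{AC}). It depends only on $\xi$, the smooth link $K$ and the class of $F$. In $(S^3,\xist)$ the class $EH(S^3(\ell))$ is the generator of lowest degree. So, by duality, $\tau_\xi(K)$ is the concordance invariant $\tau(K)$ of \cite{Ca}.

\begin{theorem}\label{tau}
Let $L$ be a Legendrian link in a closed contact $3$-manifold $(Y,\xi)$. Then $\tau_\xi(L^{N,N})\geq0$ for all $N\geq1$, and
\[
\uc(\xi_L^+)\neq0\quad\Longleftrightarrow\quad\tau_\xi(L^{N,N})=0\ \text{ for all }N\geq1 .
\]
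If $L$ is a knot, it suffices to test $N=\dim\hf(Y)+1$.
\end{theorem}
\begin{proof}
Take a partial open book for $E(K)$ and apply (F2) along the meridians of $K$. This gives a diagram of $-Y(\ell)$ and a cycle $x^\bullet$ that represents $EH(Y(\ell))$. For each component, one of the two points $w_1,w_2$ induces the given orientation, and we use these points to define the filtration. Which slice of Lemma~\ref{geom}(a) belongs to this point is decided in the local model, so the answer is the same for all components. Hence $x^\bullet$ represents $\loss(K)$ or $\loss(-K)$ in the associated graded homology. The links $K$ and $-K$ are Legendrian isotopic, so we need not distinguish the two cases.

We claim that $A(x^\bullet)=0$. This grading is determined by evaluating the relative Euler class of the contact structure on $F$, and $F$ lies in the copies of $\nu$. So each component of $L$ contributes a number that depends only on $N$. To find it, let $L$ be the unknot with $tb=-1$ in $(S^3,\xist)$. Then $K$ is an unlink, whose link Floer homology lies in Alexander grading $0$. The surgery is the tight $S^1\times S^2$, so $\loss(K)\neq0$ by Theorem~\ref{main}(i). The contribution is therefore zero.

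It follows that $\tau_\xi(K)\geq0$. If $\loss(K)=0$, then $x^\bullet$ is homologous to a cycle with $A<0$, so $\tau_\xi(K)>0$. By Theorem~\ref{main}, this happens for all large $N$ when $\uc(\xi_L^+)=0$, and for $N=\dim\hf(Y)+1$ if in addition $L$ is a knot.

It remains to show that $\tau_\xi(K)>0$ implies $\uc(\xi_L^+)=0$. The argument is that of the relative adjunction inequalities (cf.\ \cite{HR}). Arrange that $F$ misses the central fibres $L$, and let $W$ be the trace of the surgery along $L$. Count the holomorphic triangles for $-W$, weighted by their intersection numbers with the co-cores of the $2$-handles. This gives a chain map from the complex of $-Y(\ell)$ to the twisted complex of $-Y_L^+(\ell)$ with two properties.

First, it sends $EH(Y(\ell))$ to $\uc(\xi_L^+)\otimes EH(S^3(\ell))$, up to a unit. This is the naturality of the contact element under $(+1)$-surgery \cite{OS1,HKM3}, in its twisted form \cite{GV,Si}. Second, it respects the filtrations defined by $K$ and $F$ at the two ends, because $W$ contains $F\times[0,1]$ (see \cite[\S8]{OS2} and \cite{Ze}).

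In $Y_L^+$ the fibres are meridians of $\Lambda$. So $K$ is an unlink there, and $F$ is homologous to a union of disjoint spanning discs. The filtered complex of an unlink is equivalent to one concentrated in $A=0$, so its subcomplex $\{A<0\}$ is acyclic. If $\tau_\xi(K)>0$, the class $\uc(\xi_L^+)\otimes EH(S^3(\ell))$ is represented in this subcomplex, and hence it vanishes.
\end{proof}

\begin{cor}\label{sphere}
Let $L$ be a Legendrian link in $(S^3,\xist)$, framed by $tb(L_i)+1$. The fully twisted contact element of the $(+1)$-contact surgery along $L$ is non-zero if and only if $\tau(L^{N,N})=0$ for all $N\geq1$. If the linking matrix is non-singular, the same holds for $c(\xi_L^+)$. For a knot, the condition is $\tau(L^{2,2})=0$.\hfill$\square$
\end{cor}

\subsection{Tight surgeries with vanishing contact element}
One would like to upgrade vanishing criteria such as Corollary~\ref{sphere} to criteria for overtwistedness. Conway \cite[Question 1.3]{Con2} asked whether this is always possible for positive surgeries on knots in the standard sphere. We show that it is not. The proof is independent of the previous sections. Like earlier constructions of universally tight structures with vanishing contact element (see \cite{GH,Ma}), it rests on Colin's gluing theorem. Write $\xi_r^-(L)$ for the $r$-contact surgery in which all stabilizations are negative.

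\begin{theorem}\label{tight}
Let $r>0$ be a rational number which is not the reciprocal of an integer. There is a Legendrian knot $L\subset(S^3,\xist)$ such that $\xi_r^-(L)$ is a universally tight contact structure on a rational homology sphere and has vanishing contact element.
\end{theorem}
\begin{proof}
Write $r=u/v$ in lowest terms, so that $u\geq2$. The circle action on $S^3\subset\mathbb C^2$ with weights $(2,3)$ preserves $\xist$ and is transverse to it. A regular orbit $J$ is a right-handed trefoil. It has an invariant neighborhood with contact form $dz+\rho^2d\varphi$, in which the action rotates $z$ and the $z$-framing is $6$.

For a large odd integer $s$ put $X=2\partial_z-s\partial_\varphi$. The contact form takes the value $2-s\rho^2$ on $X$. Let $L$ be an orbit of $X$ on the torus $\rho^2=2/s$. It is a Legendrian $(2,q)$-cable of $J$, where $q=12-s$, and $tb(L)=2q$. We choose $s$ so large that $q<-r$.

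The smooth surgery coefficient is $2q+r<0$, so the result is a rational homology sphere. Hom's formula \cite{Hom} gives $\tau(L)=2+(q-1)/2$. Thus $2q+r<q+2=2\tau(L)-1$. By \cite[Theorem 1.2]{MT}, the contact element of $\xi_r^-$ vanishes whenever the smooth coefficient is at most $2\tau-1$.

For tightness, let $T$ be an orbit of $X$ at a slightly smaller radius. This is the positive transverse push-off of $L$. By \cite[Theorem 1.2]{Con1} and the discussion following it, $\xi_r^-(L)$ is the inadmissible transverse $(2q+r)$-surgery on $T$. Choose a solid torus $P=\{\rho\leq\rho_1\}$ that contains $T$ in its interior, with $\rho_1^2<2/s$. On $P$, the field $X$ generates a transverse contact circle action with one exceptional orbit, of order $2$.

The surgery can be done equivariantly. Near $T$ there is a contact form $dz'+\varsigma\,d\varphi'$, where $X=\partial_{z'}$ and $\varsigma\geq0$ is the square of the radius. The $z'$-framing is $2q$. The surgery extends the range of $\varsigma$ down to $-1/r$ and collapses the leaves of the characteristic foliation on the new boundary. The field $X$ remains transverse, and the new core is an exceptional orbit of order $u$.

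The surgered manifold is therefore the union of two Seifert fibred spaces over the disc, glued along the pre-Lagrangian torus $\partial P$. Their exceptional fibres have orders $(2,3)$ and $(2,u)$. Since $u\geq2$, the torus is incompressible. On each piece the contact structure is invariant and transverse to the fibres. The universal cover of the interior of a piece is thus $\mathbb R\times\mathbb R^2$, with a contact form $dz+\beta$ for which $d\beta$ is an area form on $\mathbb R^2$. Every compact subset of this cover embeds in the standard $\mathbb R^3$. So both pieces are universally tight. By Colin's theorem \cite{Col}, a union of universally tight pieces along an incompressible pre-Lagrangian torus is universally tight.
\end{proof}

For $r=1/n$ the second piece is a solid torus, and the argument does not apply.

\end{document}
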